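\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{Hedging Against the Arrival Order:\\ A 0.782 Order-Competitive Ratio for Online Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order-competitive ratio compares an online algorithm that does not know the arrival order with the best online algorithm that does. For the problem of selecting one of several independent values so as to maximize the expected reward, Ezra, Feldman, Gravin and Tang proved that the optimal ratio of deterministic algorithms is $1/\phi\approx0.618$. Chen, Sun and Tang then placed the optimal randomized ratio between $0.732$ and $0.829$.

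We improve both bounds. We give a randomized order-unaware algorithm with ratio $0.782$, and we prove that no algorithm achieves $0.824$. The algorithm passes the $0.758$ barrier known for the targeted value algorithms behind the previous bound, and it can be made deterministic when the distributions are atomless. It makes no guess about the benchmark. Instead, it maintains an invariant, expressed through an explicit concave potential, that protects it against all remaining orders at once.
\end{abstract}

\section{Introduction}

In a Bayesian online problem, the algorithm knows the distribution of its input and sees the realizations one at a time. Such algorithms are traditionally compared with a prophet who sees all realizations in advance. That comparison charges the algorithm for everything it does not know. To isolate the cost of one missing piece of information, it is better to compare with an online algorithm that has this piece. This paper concerns the case where the missing piece is the arrival order.

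\paragraph{Prophet inequality.}
A decision maker opens $n$ boxes in sequence. The boxes hold independent values with known distributions, and she may keep one value, at the moment she sees it. She can secure half of the expected maximum, even with a fixed threshold, and no larger fraction can be guaranteed \cite{KS77,SC84}.

\paragraph{Order-competitive ratio.}
Ezra, Feldman, Gravin and Tang \cite{EFGT23} replaced the prophet by the optimal online algorithm that is told the order. The worst-case fraction of this benchmark that an order-unaware algorithm obtains is its \emph{order-competitive ratio}. Their main theorem is that the best ratio of a deterministic algorithm is $1/\phi$, where $\phi$ is the golden ratio. They asked whether randomization helps. A three-box instance from their paper shows why it might.

\begin{example}
Two boxes have the fixed values $\sqrt2$ and $1$. A third is worth $1/\zeta$ with a tiny probability $\zeta$, and $0$ otherwise. Let $\sqrt2$ come first. Continuing is worth about $2$ if the random box comes second, and $1$ if it comes last. Each deterministic decision about the first box is wrong for one of these orders, where it earns a $1/\sqrt2\approx0.707$ fraction of the benchmark. Tossing a fair coin earns a $(2+\sqrt2)/4\approx0.854$ fraction on both.
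\end{example}

\paragraph{Randomized algorithms.}
Chen, Sun and Tang \cite{CST24} answered the question with \emph{targeted value algorithms}, which draw a random guess of the benchmark and then try to collect that amount. They obtained a ratio of $0.732$. They also proved that their family of algorithms cannot exceed $0.758$, and that no algorithm can exceed $0.829$. To our knowledge these are the best bounds to date; see the recent accounts in \cite{EK26,PT26}.

\subsection{Our Results}

Table~\ref{tab:results} compares our bounds with the earlier ones. All entries refer to the objective of maximizing the expected value.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
& Algorithms & Guarantee & Upper bound\\
\midrule
Ezra et al.\ \cite{EFGT23} & deterministic & $1/\phi\approx0.618$ & $1/\phi$\\
Chen et al.\ \cite{CST24} & randomized & $0.732$ & $0.829$\\
This paper & randomized & $\mathbf{0.782}$ & $\mathbf{0.824}$\\
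\bottomrule
\end{tabular}
\caption{Order-competitive ratios for selecting a single box.}
\label{tab:results}
\end{table}

Our main result is a $0.782$ order-competitive algorithm (Theorem~\ref{th:main}). For atomless distributions, a deterministic algorithm achieves the same ratio (Corollary~\ref{cor:det}), so the $1/\phi$ barrier depends on point masses. We also lower the upper bound to $0.824$ (Theorem~\ref{th:hard}). The gap between the two bounds shrinks from $0.097$ to $0.042$, but we do not determine the optimal ratio.

\paragraph{Our Techniques.}
The boxes that have already arrived affect the benchmark exactly as a single virtual box would. The distribution of this virtual box can be updated online. The update inverts one step of backward induction, an operation that Chen et al.\ \cite{CST24} introduced to update their target.

Our algorithm tracks its expected reward so far, $R$, and the probability $m$ that it is still running. If the remaining boxes turn out to be worth $A$ to it, it ends with $R+mA$. It keeps a constant multiple of this linear function of $A$ above a concave potential, which depends on the virtual box and on the set of remaining boxes. Concavity lets one acceptance probability serve all values of $A$ simultaneously. This scheme is in the spirit of threat-based algorithms for one-way trading \cite{EFKT01} and of Burkholder's method of special concave functions \cite{Bur84}.

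The main work is to construct the potential. It expresses the following trade-off. To make the algorithm regret a rejection, the adversary must make the future less valuable. Doing so either lowers the prophet's value, which limits how good the future can still be, or uses up the distance to the value that even the worst order provides. We measure this distance with a truncated form of the integral $\int(1/q-1)$, where $q$ is the distribution function of the maximum. The untruncated integral appears in the analysis of single-threshold algorithms; see, e.g., \cite{EK26}.

Our upper bound starts from the hard instance of \cite{EFGT23}, which has decreasing deterministic values and one high-variance box. We split the high-variance box into pieces and release them over several rounds, in a random order that makes the available reward a martingale.

\subsection{Related Work}

\paragraph{Online benchmarks.}
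The optimal online algorithm has served as a benchmark for static thresholds \cite{NSS18} and for polynomial-time matching algorithms \cite{PPSW21}. In both cases the algorithm knows the order.

\paragraph{Beyond single-choice settings.}
Ezra and Garbuz \cite{EG23} study the order-competitive ratio under combinatorial constraints. Sun, Tang and Wang \cite{STW25} obtain a ratio above $1/2$ for online stochastic matching.

\paragraph{Limited information models.}
Our algorithm uses the identity of the arriving box. If identities are never revealed, the optimal ratio is $1/2$ \cite{EFT24}. If each identity is revealed only after the decision, the optimal ratio is above $1/2$ and at most $0.81$ \cite{EK26}. That upper bound does not apply to our model.

\section{Model and Preliminaries}

There are $n$ boxes with independent nonnegative values $v_1,\dots,v_n$, whose distributions are known and have finite means. An adversary fixes an order $\pi$ without seeing the values or the algorithm's coins. When a box arrives, the algorithm learns its identity and its value. It then either accepts the box and stops, or discards it for good. An \emph{order-unaware} algorithm has no other information about $\pi$. We write $\alg(\pi)$ for its expected reward, and $\opt(\pi)$ for that of the best online algorithm that knows $\pi$.

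\begin{definition}
An order-unaware algorithm is $\Gamma$ order-competitive if $\alg(\pi)\ge\Gamma\cdot\opt(\pi)$ for every instance and every order $\pi$.
\end{definition}

\subsection{Bernoulli Boxes}

A \emph{Bernoulli box} $(a,p)$, with $a>0$ and $0<p<1$, has value $a$ with probability $p$ and $0$ otherwise. We associate with it the increasing bijection of $\mathbb R$ given by
\[
T(z)=z+p\,(a-z)^+ .
\]
If Bernoulli boxes with maps $T_1,\dots,T_n$ arrive in this order, backward induction gives $\opt=T_1\circ\dots\circ T_n(0)$.

\begin{lemma}\label{lem:bern}
Let $C\ge1$. Suppose that for every instance of Bernoulli boxes and every $\eps>0$, some order-unaware algorithm satisfies $C\cdot\alg(\pi)\ge\opt(\pi)-\eps$ for all $\pi$. Then the same holds for every instance.
\end{lemma}
\begin{proof}
Round $v_i$ down, truncate it, and replace it by $0$ with a small probability. This yields a finitely supported $\tilde v_i\le v_i$ with $\Pr[\tilde v_i=0]>0$ and $\E[v_i-\tilde v_i]\le\eps/n$. For every order, the benchmark drops by at most $\eps$.

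Let $a_1>\dots>a_l$ be the positive support of $\tilde v_i$. Replace box $i$ by the consecutive Bernoulli boxes $(a_1,p_1),\dots,(a_l,p_l)$, where $p_j=\Pr[\tilde v_i=a_j]/\Pr[\tilde v_i\le a_j]$. Their maximum is distributed as $\tilde v_i$. Since they arrive in decreasing order, their maps compose to $z\mapsto\E[\max(\tilde v_i,z)]$ on $z\ge0$. Hence the benchmark is unchanged.

When box $i$ arrives, sample its Bernoulli boxes conditioned on their maximum being $\tilde v_i$, and feed them to the assumed algorithm. Accept box $i$ if one of them is accepted. The reward is at least the simulated one, so the total additive loss is at most $2\eps$.
\end{proof}

For a set $S$ of Bernoulli boxes, let $q(z)$, for $z\ge0$, be the probability that no value in $S$ exceeds $z$. This is a nondecreasing step function that is eventually $1$. Define
\[
M=\int_0^\infty(1-q),\qquad D(z)=\int_0^z q,\qquad U(z)=\int_z^\infty(1-q).
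\]
Thus $M$ is the prophet's value, $U$ is nonnegative and nonincreasing, and
\begin{equation}\label{eq:parity}
U(z)=M-z+D(z).
\end{equation}
None of these quantities depends on the order of $S$.

\section{Maximizing the Expected Value}

Section~\ref{sec:alg} presents the algorithm and derives its guarantee from three properties of a potential function. Section~\ref{sec:pot} proves these properties, and Section~\ref{sec:hard} proves the upper bound.

\subsection{Randomized Algorithms}\label{sec:alg}

By Lemma~\ref{lem:bern}, we may assume that all boxes are Bernoulli. Fix $\eps>0$. All decimal constants in the definitions below are exact.

\paragraph{Parameters.}
For $q\in[0,1]$, let
\[
\theta(q)=\begin{cases}4-4q& q\le1/2,\\ 1/q& q\ge1/2.\end{cases}
\]
This function is continuously differentiable, and
\begin{equation}\label{eq:theta}
2-q\le\theta(q)\le4,\qquad \theta'(q)\le-1,\qquad -q\,\theta'(q)\le\theta(q).
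\end{equation}
We use the following eight triples of constants.
\[
\begin{array}{c|cccccccc}
j&0&1&2&3&4&5&6&7\\\hline
\beta_j&1&0.9&0.8&0.7&0.6&0.5&0.25&0.25\\
\alpha_j&0&0.013&0.035&0.066&0.104&0.15&0.4&0\\
\tau_j&1&1&1&1&1&1&1&0.8
\end{array}
\]
Let $\omega_j(q)=(1-\beta_j)q$ for $j\le5$, and $\omega_6(q)=\omega_7(q)=1-\theta(q)/4$. Each $\omega_j$ is concave and nondecreasing, with $\omega_j(0)=0$ and $\gamma_j:=\omega_j'(0)\le1$. Moreover, $\omega_0\le\omega_1\le\dots\le\omega_7$. Finally, for $0\le s<20/23$, let
\[
k(s)=\frac{s}{\max\{4-5.6s,\ \ 3.2-4s,\ \ 2-2.3s\}},\qquad \kappa(s)=\int_0^s k .
\]
The function $k$ increases continuously from $0$ to $\infty$, so $\kappa$ is convex.

\paragraph{The potential.}
Let $S$ be a set of boxes. For $A\ge0$, define
\[
u=M-A,\qquad r=\eps+A-\int_A^\infty\big(\theta(q(z))-1\big)\,dz,\qquad B_j=\int_0^A\omega_j(q(z))\,dz .
\]
Let $I(S)$ be the closed interval of all $A\in[0,M]$ with $r\ge\eps$. Informally, $A$ is a possible value of the future, and $u$ and $r$ measure how far it can still rise and fall. For $A\in I(S)$ and $\xi\ge0$, let
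\[
N_j(\xi)=\frac{u+\beta_jr+B_j}{\tau_j}+\alpha_j\xi,\qquad N(\xi)=\min_{0\le j\le7}N_j(\xi),\qquad f(s)=su-\kappa(s)\,r .
\]
Note that $N$ is positive and nondecreasing, and that $\xi/N(\xi)$ is continuous and nondecreasing. Define
\[
G(\xi)=\begin{cases}\max\{f(s): 0\le s\le \xi/N(\xi),\ s<20/23\}&\xi\ge0,\\ \xi&\xi\le0.\end{cases}
\]
For $\xi\ge0$, the maximum is attained at $s(\xi)=\min\{\hat s,\ \xi/N(\xi)\}$, where $\hat s=k^{-1}(u/r)$ is the unconstrained maximizer of $f$. The potential is
\[
\Psi_S(A,x)=M-G(M-x),\qquad A\in I(S),\ x\in\mathbb R .
\]
Here $x$ stands for the value of the virtual box. The potential is continuous in $A$, and it has the following three properties.

\begin{lemma}\label{lem:boundary}
For every $S$ and $A\in I(S)$, we have $\Psi_S(A,0)\le\frac{23}{18}A+\eps$. Moreover, $I(\emptyset)=\{0\}$ and $\Psi_\emptyset(0,x)=\max(x,0)$.
\end{lemma}

\begin{lemma}\label{lem:concave}
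For every $S$ and $x$, the function $\Psi_S(\cdot,x)$ is concave on $I(S)$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $S$ consist of a set $S'$ and one more box $(a,p)$, whose map is $T$. For all $A'\in I(S')$ and $x'\in\mathbb R$, we have $T(A')\in I(S)$ and
\[
(1-p)\,\Psi_{S'}(A',x')+p\,\Psi_{S'}\big(A',\max(x',a)\big)\le\Psi_S\big(T(A'),T(x')\big).
\]
\end{lemma}

\paragraph{An order-unaware algorithm.}
Number the boxes $(a_t,p_t)$ in the order of arrival, and let $S_t$ be the set of boxes that remain after step $t$. The algorithm maintains the distribution of a random variable $X_t$, the virtual box. It starts with $X_0=0$, and sets
\[
X_t=\begin{cases}\max\{T_t^{-1}(X_{t-1}),\,a_t\}&\text{with probability }p_t,\\ T_t^{-1}(X_{t-1})&\text{otherwise,}\end{cases}
\]
where the choice is independent of $X_{t-1}$. This distribution has at most $t+1$ atoms, and it depends only on the identities of the first $t$ boxes. Let $\Psi_t(A)=\E[\Psi_{S_t}(A,X_t)]$.

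The algorithm also maintains two numbers, starting from $R_0=0$ and $m_0=1$. At step $t$ it chooses $y_t\in[0,1]$ so that
\[
R_t=R_{t-1}+m_{t-1}y_tp_ta_t\qquad\text{and}\qquad m_t=m_{t-1}(1-y_tp_t)
\]
satisfy the invariant
\begin{equation}\label{eq:inv}
\tfrac{23}{18}\,(R_t+m_tA)+\eps\ \ge\ \Psi_t(A)\qquad\text{for all }A\in I(S_t).
\end{equation}
If box $t$ has value $a_t$, the algorithm accepts it with probability $y_t$. Otherwise it rejects the box. Nothing here depends on the order of $S_t$.

\begin{theorem}\label{th:main}
There is a randomized order-unaware algorithm with $\alg(\pi)\ge0.782\cdot\opt(\pi)$ for every instance and every order $\pi$.
\end{theorem}
\begin{proof}
We first show that a suitable $y_t$ always exists. The invariant holds at $t=0$ by Lemma~\ref{lem:boundary}. Suppose that it holds at $t-1$. For $A\in I(S_t)$, Lemma~\ref{lem:step} gives
\[
\Psi_t(A)\le\Psi_{t-1}(T_t(A))\le\tfrac{23}{18}\big(R_{t-1}+m_{t-1}T_t(A)\big)+\eps .
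\]
Consider
\[
H(y,A)=\tfrac{23}{18}\Big(R_{t-1}+m_{t-1}\big(A+yp_t(a_t-A)\big)\Big)+\eps-\Psi_t(A).
\]
The previous inequality says that $\max_{y\in[0,1]}H(y,A)\ge0$ for every $A\in I(S_t)$. The function $H$ is continuous and affine in $y$, and it is convex in $A$ by Lemma~\ref{lem:concave}. By the minimax theorem, some $y_t$ has $H(y_t,A)\ge0$ for all $A\in I(S_t)$. This is \eqref{eq:inv}.

Next we relate $X_n$ to the benchmark. Since $T_t$ is an increasing bijection, for every real $z$ we have
\[
\E[\max(X_t,z)]=\E\big[T_t\big(\max(T_t^{-1}(X_{t-1}),z)\big)\big]=\E[\max(X_{t-1},T_t(z))].
\]
Iterating gives $\E[\max(X_n,0)]=T_1\circ\dots\circ T_n(0)=\opt(\pi)$. So $\Psi_n(0)=\opt(\pi)$ by Lemma~\ref{lem:boundary}.

By induction, $m_t$ is the probability that the algorithm has not stopped by step $t$, and $R_t$ is its expected reward from the first $t$ boxes. Thus \eqref{eq:inv} at $t=n$ reads $\frac{23}{18}\alg(\pi)+\eps\ge\opt(\pi)$. Lemma~\ref{lem:bern} extends this guarantee to all instances. Finally, $18/23>0.7826$ and $\opt(\pi)\ge\max_i\E[v_i]$, so it suffices to take $\eps$ small relative to $\max_i\E[v_i]$.
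\end{proof}

\begin{corollary}\label{cor:det}
If all distributions are atomless, a deterministic order-unaware algorithm achieves the ratio $0.782$.
\end{corollary}
\begin{proof}
The probability that the randomized algorithm accepts box $t$, given that it reaches this box, depends only on the identities of the first $t$ boxes. Use the threshold that $v_t$ exceeds with exactly this probability. Every box is then reached and accepted with the same probability as before. Reaching a box is independent of its value, so its contribution to the reward can only increase.
\end{proof}

\subsection{Properties of the Potential}\label{sec:pot}

We begin with some elementary facts about $k$ and $G$. Throughout, we write
\[
w=\frac{s}{1-s}\qquad\text{and}\qquad\lambda_j(s)=\tau_j(1-\alpha_js).
\]
The function $k$ has three pieces:
\begin{equation}\label{eq:pieces}
k(s)=\frac{w}{4-1.6w}\ \ (s\le\tfrac12),\qquad
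\frac{w}{3.2-0.8w}\ \ (\tfrac12\le s\le\tfrac{12}{17}),\qquad
\frac{w}{2-0.3w}\ \ (s\ge\tfrac{12}{17}).
\end{equation}
At the two breakpoints, $w=1$ and $w=2.4$, and $k=5/12$ and $k=15/8$. On these pieces, $k(s)=\beta_js/(\lambda_j(s)-s)$ for $j=6,7,5$, respectively.

\begin{claim}\label{cl:k}
The following hold.
\begin{enumerate}
\item[(a)] $k(s)\ge w-1$ and $k(s)\ge0.4w-0.05$.
\item[(b)] $3s\,k'(s)\le2(1+k(s))(1+4k(s))$ on each piece.
\item[(c)] $\kappa(13/18)\le5/18$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The first bound is trivial on the first piece. On the other two pieces it amounts to $0.8w^2-3w+3.2\ge0$ and $0.3w^2-1.3w+2\ge0$. On the first piece, the second bound amounts to $0.64w^2-0.68w+0.2\ge0$. All three quadratics have negative discriminants. On the remaining pieces, $k\ge w/2.4\ge0.4w$.

(b) If $k=s/(c_0-cs)$, then $sk'=k+ck^2$, and the claim becomes $(3c-8)k^2\le2+7k$. This holds for $c=5.6$ and $k\le5/12$, for $c=4$ and $k\le2$, and for $c=2.3$ and every $k\ge0$.

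(c) Integrating the first two pieces gives
\[
\kappa(\tfrac{12}{17})=\tfrac{25}{196}\ln\tfrac{10}{3}-\tfrac5{56}+\tfrac15\ln\tfrac{51}{16}-\tfrac7{136}<0.2447 .
\]
The third piece is convex, so its integral over $[\frac{12}{17},\frac{13}{18}]$ is at most $\frac5{306}\cdot\frac12\big(\frac{15}{8}+\frac{130}{61}\big)<0.0328$. The sum is below $0.2775<5/18$.
\end{proof}

\begin{claim}\label{cl:G}
Fix $S$ and $A\in I(S)$, and let $h=U(A)$.
\begin{enumerate}
\item[(a)] $G(c\xi)\ge c\,G(\xi)$ for $\xi\ge0$ and $c\in[0,1]$.
\item[(b)] $s(\xi)=\hat s$ for $\xi\ge h$.
\item[(c)] $G(\xi)-G(\xi')\le(1-s(\xi))\,(\min\{\xi,h\}-\xi')^+$ whenever $u\le\xi'\le\xi$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Since $N$ is nondecreasing, $c\,s(\xi)$ is feasible for $c\xi$. The claim follows because $f$ is concave and $f(0)=0$.

(b) Write $s=\hat s$, and choose $j$ with $k(s)=\beta_js/(\lambda_j(s)-s)$. By \eqref{eq:parity}, $h=u+D(A)\ge u+B_j$. Since $k(s)r=u\le h$, we get $s\beta_jr\le(\lambda_j(s)-s)h$. Hence $s(u+\beta_jr+B_j)\le\lambda_j(s)h$, which is the same as $sN_j(h)\le h$. So $\hat s$ is feasible for $h$, and therefore for every $\xi\ge h$.

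(c) Write $s=s(\xi)$. Let $\xi_1\ge0$ be the least number for which $s$ is feasible, and let $\bar N=N(\xi_1)$. Then $\xi_1=s\bar N$, and $\xi_1\le\min\{\xi,h\}$ by (b). If $\xi'\ge\xi_1$, then $G(\xi')\ge f(s)=G(\xi)$ and we are done.

Otherwise, $s'=\xi'/\bar N$ is smaller than $s$ and is feasible for $\xi'$. We have $u\le\xi'=s'\bar N$ and $\bar N\le N_0(\xi_1)=u+r$, so $r\ge(1-s')\bar N$. For $z\ge s'$, Claim~\ref{cl:k}(a) gives $(1-s')k(z)\ge(1-z)k(z)\ge2z-1$. Therefore
\[
G(\xi)-G(\xi')\le\int_{s'}^s\big(u-k(z)r\big)\,dz\le\bar N\int_{s'}^s(s'-2z+1)\,dz=(1-s)(\xi_1-\xi').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Since $M\ge U(A)$, Claim~\ref{cl:G}(b) gives $G(M)=f(\hat s)\ge f(13/18)$. By Claim~\ref{cl:k}(c),
\[
\Psi_S(A,0)\le M-\tfrac{13}{18}u+\tfrac5{18}r=A+\tfrac5{18}(u+r).
\]
By \eqref{eq:theta}, $\theta(q)-1\ge1-q$. So $u+r\le\eps+M-U(A)\le\eps+A$, which proves the first statement. If $S=\emptyset$, then $M=A=u=0$ and $r=\eps$. In this case $G(\xi)=\min(\xi,0)$, which proves the second.
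\end{proof}

For the other two lemmas, let $F(u,r,\sigma)$ be the maximum of $f(s)$ over $0\le s\le\sigma$, so that $G(\xi)=F(u,r,\xi/N(\xi))$ for $\xi\ge0$. On $u\ge0$, $r>0$, $\sigma\ge0$, the function $F$ is continuously differentiable, with
\begin{equation}\label{eq:dF}
F_u=s,\qquad F_r=-\kappa(s),\qquad F_\sigma=f'(s)=u-k(s)r\ge0,\qquad\text{where } s=\min(\hat s,\sigma).
\end{equation}
In particular, $F_\sigma>0$ only if $s=\sigma$.

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Fix $\xi=M-x$. If $\xi\le0$, the potential is constant in $A$. Otherwise $G(\xi)=\max_jF(u,r,\xi/N_j)$, so it suffices to prove that each $F(u,r,\xi/N_j)$ is convex in $A$.

The functions $u$, $r$ and $N_j$ are piecewise linear in $A$. Their slopes are $-1$, $\theta$ and $\eta$, where $\theta=\theta(q)$, $q=q(A)$, and
\[
\eta=\beta_j(\theta-1)-(1-\beta_j)(1-q)\quad(j\le5),\qquad\eta=0\quad(j=6,7).
\]
By \eqref{eq:theta}, and since $\beta_j\ge1/2$ for $j\le5$, the slope $\eta$ is nonnegative and nonincreasing in $q$. Let $s=\min(\hat s,\xi/N_j)$ and $\mu=\xi\eta/N_j^2$. By \eqref{eq:dF}, the derivative of $-F(u,r,\xi/N_j)$ with respect to $A$ is
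\[
Z=s+\kappa(s)\theta+f'(s)\mu .
\]
We show that $Z$ is nonincreasing. At a jump of $q$, both $\theta$ and $\mu$ can only drop, and so can $Z$. Between jumps, $Z$ is Lipschitz, so it suffices to bound its derivative almost everywhere.

On the set where $s=\hat s$, we have $Z=\hat s+\kappa(\hat s)\theta$. This is nonincreasing because $u/r$ is. Where $s=\xi/N_j<\hat s$, we have $ds/dA=-\mu$, and $\mu$ is nonincreasing. If $\mu=0$, then $Z$ is locally constant. Otherwise $j\le5$, and
\[
\frac{dZ}{dA}\le-\mu(1+k\theta)+\mu(-1-k\theta+k'r\mu)=-\mu\big[\,2(1+k\theta)-k'r\mu\,\big],
\]
where $k$ and $k'$ are evaluated at $s$. Since $u\ge kr$, we have $N_j\ge(k+\beta_j)r$. Thus
\[
r\mu=\frac{rs\eta}{N_j}\le\frac{s\beta_j(\theta-1)}{k+\beta_j}\le\frac{s(\theta-1)}{1+k}.
\]
It remains to check that $sk'(\theta-1)\le2(1+k)(1+k\theta)$ for $\theta\in[1,4]$. Both sides are affine in $\theta$. The inequality is trivial at $\theta=1$, and it is Claim~\ref{cl:k}(b) at $\theta=4$.
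\end{proof}

The next claim is the inequality for which the eight triples were chosen.

\begin{claim}\label{cl:key}
Fix $S$, $A\in I(S)$ and $\xi>0$. Let $s=s(\xi)$ and $\chi=f'(s)/N(\xi)$. Let $j$ be any index with $N_j(\xi)=N(\xi)$, and put $\nu_j=\alpha_j+(1-\gamma_j)/\tau_j$. Then $\chi\,(1-s\nu_j)\le1-s$.
\end{claim}
\begin{proof}
We may assume that $\chi>0$, so that $s=\xi/N(\xi)$. Divide $u$, $r$, $\xi$ and all $B_i$ by $N(\xi)$. Then $\chi=u-kr$, where $k=k(s)$, and
\[
u+\beta_jr+B_j=\lambda_j(s),\qquad u+\beta_ir+B_i\ge\lambda_i(s)\quad\text{for all }i.
\]
If $\beta_i>\beta_j$, then $B_i\le B_j$, so $r\ge(\lambda_i(s)-\lambda_j(s))/(\beta_i-\beta_j)$. Consequently,
\begin{equation}\label{eq:chi}
\chi\le\lambda_j(s)-(\beta_j+k)\,\frac{\lambda_i(s)-\lambda_j(s)}{\beta_i-\beta_j}.
\end{equation}
Note that $0\le\nu_j\le1$ for all $j$.

\paragraph{Case 1:} $j=0$. Here $\nu_0=1$ and $\chi\le u\le1$, which gives the claim.

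\paragraph{Case 2:} $1\le j\le6$. Apply \eqref{eq:chi} with $i=j-1$. It gives $\chi\le1-sE$, where
\[
E=\alpha_j+(\beta_j+k)\rho_j,\qquad\rho_j=\frac{\alpha_j-\alpha_{j-1}}{\beta_{j-1}-\beta_j}.
\]
It therefore suffices to prove $(1-sE)(1-s\nu_j)\le1-s$, or equivalently
\begin{equation}\label{eq:E}
E\,(1-s\nu_j)\ge1-\nu_j .
\end{equation}

For $j=6$, we have $\rho_6=1$ and $\nu_6=0.4$. Also $s\le1/2$, because $1-0.4s=\lambda_6(s)\ge\lambda_7(s)=0.8$. Since $k\ge s/4$, the left side of \eqref{eq:E} is at least $(0.65+s/4)(1-0.4s)=0.65-0.01s-0.1s^2\ge0.6$.

For $j\le5$, put $g_j=1-\nu_j=1-\beta_j-\alpha_j$. Then \eqref{eq:E} is equivalent to $E\,(1+g_jw)\ge g_j(1+w)$. By Claim~\ref{cl:k}(a), $E\ge P_j+0.4\rho_jw$, where $P_j=\alpha_j+(\beta_j-0.05)\rho_j$. So it suffices that the quadratic
\[
(P_j+0.4\rho_jw)(1+g_jw)-g_j(1+w)=e_0-e_1w+e_2w^2
\]
be nonnegative. The following table shows that its discriminant is negative.
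\[
\begin{array}{c|lll|lll|cc}
j&\rho_j&g_j&P_j&e_0&e_1&e_2&10^3e_1^2&10^3\cdot4e_0e_2\\\hline
1&0.13&0.087&0.1235&0.0365&0.0242555&0.004524&<0.59&>0.66\\
2&0.22&0.165&0.2&0.035&0.044&0.01452&<1.94&>2.03\\
3&0.31&0.234&0.2675&0.0335&0.047405&0.029016&<2.25&>3.88\\
4&0.38&0.296&0.313&0.017&0.051352&0.044992&<2.64&>3.05\\
5&0.46&0.35&0.357&0.007&0.04105&0.0644&<1.69&>1.80
\end{array}
\]

\paragraph{Case 3:} $j=7$. Here $\nu_7=0$, and $s\ge1/2$ because $\lambda_7(s)\ge\lambda_6(s)$. With $i=5$, inequality \eqref{eq:chi} reads $\chi\le0.8-(0.25+k)(0.8-0.6s)$. So we need
\[
(0.25+k)(0.8-0.6s)\ge s-0.2 .
\]
For $s\le12/17$, we have $0.25+k=0.2/(0.8-s)$, and the inequality becomes $s^2-1.12s+0.32\ge0$. This quadratic has a negative discriminant. For $s\ge12/17$, use $k\ge w-1$ and multiply by $1+w$. It then suffices that $(w-0.75)(0.8+0.2w)\ge0.8w-0.2$, that is, $0.2w^2-0.15w-0.4\ge0$. This holds because $w\ge2.4$.
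\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We remove the box $(a,p)$ continuously. Let $t_1=-\ln(1-p)$. At time $t\in[0,t_1]$, the set of boxes consists of $S'$ and $(a,p(t))$, where $p(t)=1-e^{t-t_1}$. Let
\[
A=A'+p(t)(a-A')^+,\qquad x=x'+p(t)(a-x')^+,\qquad\xi=M-x .
\]
The state moves from $(S,T(A'),T(x'))$ at time $0$ to $(S',A',x')$ at time $t_1$. A dot denotes the time derivative. All quantities below are Lipschitz in $t$, and statements about derivatives hold almost everywhere. We have $\dot q(z)=q(z)$ for $z<a$, and $\dot q(z)=0$ for $z\ge a$. Hence
\begin{equation}\label{eq:flow}
\begin{gathered}
\dot M=-D(a),\qquad\dot A=-(a-A)^+,\qquad\dot x=-(a-x)^+,\\
\dot u=(a-A)^+-D(a),\qquad\dot\xi=(a-x)^+-D(a).
\end{gathered}
\end{equation}

If $a\le A$, then $\dot r=0$. Otherwise, \eqref{eq:theta} and the monotonicity of $\theta$ give
\[
\dot r=-\theta(q(A))(a-A)-\int_A^aq\,\theta'(q)\,dz\le0 .
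\]
So $r\ge\eps$ at all times. By Jensen's inequality, the prophet's value at time $t$ is at least $M'+p(t)(a-M')^+$, where $M'\ge A'$ is its value for $S'$. So $A\le M$ at all times. In particular, $T(A')\in I(S)$.

Next, $\dot B_j\le\int_0^{\min(a,A)}q\,\omega_j'(q)\,dz$. Concavity of $\omega_j$ gives $q\,\omega_j'(q)\le\min\{\gamma_jq,\ \omega_j(q)\}$, and so
\begin{equation}\label{eq:Bdot}
\dot B_j\le\min\{\gamma_jD(a),\ B_j\}.
\end{equation}

Let $\dot G$ denote the total time derivative of $G(\xi)$. The heart of the proof is the inequality
\begin{equation}\label{eq:goal}
D(a)+\dot G\ \ge\ G(\xi)-G(\min\{\xi,M-a\}).
\end{equation}
On the set of times where $\xi\le0$, both sides equal $(a-x)^+$. So let $\xi>0$, and take $s$, $\chi$ and $j$ as in Claim~\ref{cl:key}. At almost every time, $\dot N=\dot N_j$. By \eqref{eq:dF} and $\dot r\le0$,
\[
\dot G=s\dot u-\kappa(s)\dot r+\chi(\dot\xi-s\dot N_j)\ \ge\ c_1\dot u+c_2\dot\xi-c_3\dot B_j ,
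\]
where
\[
c_1=s(1-\chi/\tau_j),\qquad c_2=\chi(1-s\alpha_j),\qquad c_3=s\chi/\tau_j .
\]
These coefficients are nonnegative, since $0\le\chi\le u/N_j\le\tau_j$. Put $c_0=1-c_1-c_2-\gamma_jc_3$. Then
\begin{align}
&c_0=1-s-\chi(1-s\nu_j)\ge0,\qquad c_0+c_2=1-s+(1-\gamma_j)c_3\ge1-s,\label{eq:c0}\\
&c_1u+c_2\xi-c_3B_j=su+c_3\beta_jr\ge G(\xi).\label{eq:euler}
\end{align}
The first inequality in \eqref{eq:c0} is Claim~\ref{cl:key}. The identity in \eqref{eq:euler} holds because $\xi=sN_j$ whenever $\chi>0$. Substituting \eqref{eq:flow}, we obtain
\begin{equation}\label{eq:master}
D(a)+\dot G\ \ge\ (c_0+\gamma_jc_3)D(a)+c_1(a-A)^++c_2(a-x)^+-c_3\dot B_j .
\end{equation}

Suppose first that $a>M$. Then $D(a)\ge a-M$ by \eqref{eq:parity}, and $\dot B_j\le B_j$ by \eqref{eq:Bdot}. The right side of \eqref{eq:master} is thus at least
\[
(a-M)+c_1u+c_2\xi-c_3B_j\ \ge\ (a-M)+G(\xi).
\]
This is \eqref{eq:goal}, because $G(M-a)=M-a$.

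Now suppose that $a\le M$. By \eqref{eq:Bdot}, the right side of \eqref{eq:master} is at least $\Lambda(a)$, where
\[
\Lambda(z)=c_0D(\min\{z,A\})+c_1(z-A)^++c_2(z-x)^+ .
\]
We show that $\Lambda(z)\ge G(\xi)-G(\min\{\xi,M-z\})$ for every $z\in[0,M]$.
\begin{description}
\item[Case 1] $z\le x$. The right side is $0$, and $\Lambda(z)\ge0$.
\item[Case 2] $x<z\le A$. Let $\xi'=M-z$, so that $u\le\xi'<\xi$. We have $z-x=\xi-\xi'$, and $D(z)=U(z)-\xi'\ge U(A)-\xi'$. So both $z-x$ and $D(z)$ are at least $(\min\{\xi,U(A)\}-\xi')^+$. The inequality follows from \eqref{eq:c0} and Claim~\ref{cl:G}(c).
\item[Case 3] $z>z_0:=\max(x,A)$. Write $z=cz_0+(1-c)M$ with $c\in[0,1)$. The previous cases give $\Lambda(z_0)\ge G(\xi)-G(M-z_0)$. By \eqref{eq:euler}, $\Lambda(M)\ge c_1u+c_2\xi\ge G(\xi)$. Since $\Lambda$ is affine on $[z_0,M]$, Claim~\ref{cl:G}(a) yields
\[
\Lambda(z)\ge G(\xi)-c\,G(M-z_0)\ge G(\xi)-G(M-z).
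\]
\end{description}
This proves \eqref{eq:goal}.

It remains to integrate. Let $\psi(t)$ and $\psi_a(t)$ be the potentials at time $t$ of $(A,x)$ and of $(A,\max(x,a))$, respectively. Inequality \eqref{eq:goal} says that $\dot\psi\le\psi-\psi_a$. Observe that $\max(x,a)=\max(x',a)$ at all times. So the same inequality, with $\max(x',a)$ in place of $x'$, gives $\dot\psi_a\le0$. Hence $\psi_a(t)\ge\psi_a(t_1)$, and $e^{-t}(\psi(t)-\psi_a(t_1))$ is nonincreasing. Comparing its values at $0$ and $t_1$ gives $\psi(0)\ge(1-p)\psi(t_1)+p\,\psi_a(t_1)$, as required.
\end{proof}

\subsection{An Upper Bound}\label{sec:hard}

We now turn to the limits of randomized algorithms.

\begin{theorem}\label{th:hard}
No randomized order-unaware algorithm is $0.824$ order-competitive.
\end{theorem}
\begin{proof}
A \emph{state} is a pair $(d,h)$ with $d\ge h\ge0$. A \emph{move} from this state is a pair $(\delta,b)$ with $0<\delta\le b\le h$ and $d-\delta\ge h$. With probability $\delta/b$, the move \emph{jumps} to $(d-\delta,h-b)$. Otherwise it leads to $(d-\delta,h)$. A \emph{walk} is a finite tree of moves, rooted at some state $(d_0,h_0)$.

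The \emph{price} of a state in the walk is $P=d+h_0-h$. It is a martingale that starts at $d_0$. Let $V(d_0,h_0)$ be the supremum, over all walks, of
\[
\E[\max P-P_{\rm end}]=\E[\max P]-d_0 .
\]
The function $V$ is nonnegative and homogeneous of degree one.

\begin{claim}\label{cl:walk}
No algorithm has an order-competitive ratio above $d_0/(d_0+V(d_0,h_0))$.
\end{claim}
\begin{proof}
Fix a walk. Create one deterministic box for each value of $d$ that occurs in the tree. Let $h_0>h_1>\dots>h_l=0$ list the values of $h$ that occur, together with $0$. For $i=1,\dots,l$, create a \emph{high-variance box} that is worth $(h_{i-1}-h_i)/\zeta$ with probability $\zeta$, and $0$ otherwise.

We generate a random order by following the walk. In state $(d,h)$, the remaining boxes are the deterministic boxes of value at most $d$, and the last high-variance boxes, whose means sum to $h$. To make the move $(\delta,b)$, first release the deterministic boxes above $d-\delta$ in decreasing order. Then decide whether to jump. If the walk jumps, release the next high-variance boxes, of total mean $b$. At a leaf, release the remaining deterministic boxes, and then the remaining high-variance boxes.

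An order-unaware algorithm earns at most $d$ in expectation from state $(d,h)$, even if it is told the outcome of each move when it is decided. This follows by backward induction. At a leaf, the deterministic boxes offer at most $d$, and waiting yields at most $h\le d$. At any other node, the deterministic boxes again offer at most $d$, and waiting yields at most $(\delta/b)\cdot b+(d-\delta)=d$.

An order-aware algorithm knows which state $(d,h)$ on the path has the highest price. It can accept any nonzero high-variance box before that state, and otherwise accept the deterministic box $d$. This earns at least $(1-\zeta)^l\max P$. A ratio of $\Gamma$ therefore implies $d_0\ge\Gamma(1-\zeta)^l\,\E[\max P]$. Now let $\zeta\to0$.
\end{proof}

For $z\in[1/2,1]$, define
\[
L(z)=\int_z^1\frac{e^{t-2}}{t}\,dt,\qquad K(z)=e^{z-2}+zL(z).
\]

\begin{claim}\label{cl:K}
$V(1+z,1)\ge K(z)$ for all $z\in[1/2,1]$.
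\end{claim}
\begin{proof}
Let $\Delta$ be the supremum of $(K(z)-V(1+z,1))^+$ over this interval. It is finite. Fix $z_0\in[1/2,1]$, and for $z\in[z_0,1]$ put
\[
d(z)=1+z-z\ln\frac z{z_0},\qquad b(z)=\frac{z}{1+z}\ln\frac z{z_0}.
\]
Then $d(z)=(1+z)(1-b(z))$ and $-d'(z)=\ln(z/z_0)=\frac{1+z}{z}\,b(z)$. Starting from $(1+z_0,1)$, we build a walk in two phases, each with $n\ge2$ moves.

In the first phase, which is empty if $z_0=1$, split $[z_0,1]$ into equal steps $z_0<\dots<z_n=1$. As long as there has been no jump, move $i$ is $\big(d(z_{i-1})-d(z_i),\ b(z_i)\big)$. By concavity and monotonicity of the logarithm, its jump probability is between $\frac{i-1}i$ and $1$ times $\frac{1+z_i}{z_i}(z_i-z_{i-1})$. In particular, the move is valid. A jump lands at $(1-b(z_i))\cdot(1+z_i,1)$. From there we continue with a nearly optimal walk, whose value is at least $(1-b(z_i))K(z_i)-\Delta-1/n$. As $n\to\infty$, the probability of reaching $z$ without a jump tends to
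\[
Q(z)=\exp\Big(-\int_{z_0}^z\frac{1+t}{t}\,dt\Big)=\frac{z_0}{z}\,e^{z_0-z}.
\]

In the second phase, lower $d$ from $d(1)=2+\ln z_0$ to $1$ in equal steps, using $b=1$, and stop at the first jump. The probability that this phase has no jump tends to $1/(ez_0)$. If neither phase has a jump, then $\max P-P_{\rm end}=z_0$. Altogether,
\begin{equation}\label{eq:rec}
V(1+z_0,1)\ge\int_{z_0}^1Q(z)\,\frac{1+z}{z}\,(1-b(z))K(z)\,dz+\frac{Q(1)}{e}-(1-Q(1))\Delta .
\end{equation}

To evaluate the integral, let $W(z)=e^{z-2}+(d(z)-1)L(z)$. Then $W(z_0)=K(z_0)$ and $W(1)=1/e$. Direct calculation gives
\[
W'(z)=\big(e^{z-2}-L(z)\big)\ln\frac z{z_0},\qquad W(z)-(1-b(z))K(z)=\big(e^{z-2}-L(z)\big)\,b(z).
\]
It follows that $(QW)'=-Q\,\frac{1+z}z\,(1-b)K$. So the first two terms on the right side of \eqref{eq:rec} sum to $K(z_0)$. Since $Q(1)\ge\frac12e^{-1/2}$ for every $z_0$, we conclude that $\Delta\le(1-\frac12e^{-1/2})\Delta$. Hence $\Delta=0$.
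\end{proof}

Finally, expanding the exponential gives
\[
e^2L(\tfrac12)=\ln2+\sum_{i\ge1}\frac{1-2^{-i}}{i\cdot i!}>1.44 ,
\]
where five terms of the sum suffice. So $K(1/2)>e^{-3/2}+0.72\,e^{-2}>0.3205$. By Claims~\ref{cl:walk} and~\ref{cl:K}, no ratio exceeds $1.5/1.8205<0.824$.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item What is the optimal order-competitive ratio? It lies between $0.782$ and $0.824$. The constants in our potential were chosen to keep the verification short. Our hard instances use only deterministic and high-variance boxes, and we do not know that such instances are the worst.
\item For the objective of selecting the largest value, the optimal deterministic ratio is about $0.806$ \cite{EFGT23}. Can a similar potential determine how much randomization gains there?
\item Can the potential be extended to selecting several boxes, or to matching?
\end{enumerate}

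\end{document}
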